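\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[A short proof of quantitative infinite mixing]{A short proof of quantitative infinite mixing for accessible skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giulietti, Hammerlindl and Ravotti obtained a rate of Krickeberg mixing for accessible extensions of subshifts of finite type by the real line, and a complete asymptotic expansion of the correlations when the shift is one-sided. We give one short proof of both theorems. It starts from the textbook theory of transfer operators and includes the high frequency estimate. It yields the complete expansion for two-sided shifts too, and so removes a factor $(\log n)^{10}$ from their rate.
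\end{abstract}

\maketitle

\section{Introduction}

For a map $F$ preserving a probability measure $\nu$, mixing means that the correlations $\int (r\circ F^n)\,\overline s\diff\nu$ converge to $\nu(r)\nu(\overline s)$. When $\nu$ is infinite, the correlations of localized observables typically tend to zero, and one can hope to recover this product only after rescaling them. If that succeeds, $F$ is called \emph{Krickeberg mixing} \cite{Kri}. For several extensions of hyperbolic systems the correlations are even known to have an expansion to every order, see \cite{Pen,DNP,FP,CLM}.

This paper is about skew products $F(x,t)=(\sigma x,t+f(x))$, with $t\in\R$, over a subshift of finite type. Giulietti, Hammerlindl and Ravotti \cite{GHR2} proved that if $F$ is accessible, then the correlations of Schwartz observables, multiplied by $\sqrt n$, converge with error $O((\log n)^{10}/n)$. Over a one-sided shift they obtained a complete expansion. Their proof, the only earlier one we know of, imports its high frequency estimate from their paper \cite{GHR1}.

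We keep the usual framework of Fourier transforms along the fibers and twisted transfer operators \cite{GH}, and simplify each of the three main steps.

\emph{High frequencies.} We need just two fixed stable--unstable paths, with vertical displacements $1$ and $1/\sqrt2$, so no uniform version of accessibility has to be established. After giving the vertices of a path a common tail, we re-index a cyclic sum. This shows that \emph{every} point has two \emph{nearby} preimages with different phases. The resulting cancellation does not depend on the function to which the operator is applied, and it gives a contraction in the supremum norm directly.

\emph{Two-sided observables.} In \cite{GHR2} these are replaced by sequences of one-sided Schwartz observables, whose growing norms must be followed through every estimate and cause the logarithmic loss. We take the Fourier transform first, and show that a twisted correlation, divided by the $n$-th power of the leading eigenvalue, converges on a complex disc. The limit is holomorphic, so no derivative of an approximation has to be estimated.

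\emph{The expansion.} The remaining integral is $n^{-1/2}$ times a smooth even function of $n^{-1/2}$, and the expansion is Taylor's formula for that function.

No result of \cite{GHR1,GHR2} and no Dolgopyat-type estimate is assumed.

\subsection{Organization of the paper}
Section \ref{sec:results} gives the definitions and the theorems, and records which ideas are borrowed. Section \ref{sec:tech} treats a scalar integral, and Section \ref{sec:transfer} lists the textbook facts we rely on. Accessibility is used only in Section \ref{sec:decay}, which deals with frequencies away from zero. Section \ref{sec:reduction} passes to functions on the two-sided shift, and Section \ref{sec:proof} assembles the proof.

\section{Statement of the main results}\label{sec:results}

\subsection{Skew products and accessibility}
Let $\Sigma$ and $X$ be the two-sided and one-sided subshifts of an irreducible aperiodic transition matrix, and write $\sigma$ for the shift on either. For $0<\theta<1$ put $d_\theta(x,y)=\theta^j$, where $j=\min\{|i|:x_i\neq y_i\}$. The complex Lipschitz functions on $\Sigma$ and on $X$ form Banach algebras $\sF_\theta$ and $\sF^+_\theta$, with norm $\|w\|_\theta=\|w\|_\infty+|w|_\theta$, where $|w|_\theta$ is the Lipschitz constant. We regard functions on $X$ as functions on $\Sigma$ that depend only on $(x_i)_{i\ge0}$. This does not increase their norms.

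Let $\mu$ denote the invariant Gibbs measure of a real potential in $\sF_\theta$, and also its projection to $X$. Fix a real $f\in\sF_\theta$ with $\mu(f)=0$ and write $S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$. The map
\[
F\colon\Sigma\times\R\to\Sigma\times\R,\qquad F(x,t)=(\sigma x,t+f(x)),
\]
preserves $\nu=\mu\times\mathrm{Leb}$. If $f\in\sF_\theta^+$, the same formula defines a factor $F^+$ of $F$ on $X\times\R$.

Two points of $\Sigma\times\R$ form a \emph{stable leg} if the distance between their images under $F^n$ tends to zero as $n\to+\infty$, and an \emph{unstable leg} if it does so as $n\to-\infty$. Thus $(x,t),(y,t')$ is a stable leg exactly when $x_i=y_i$ for all large $i$ and
\begin{equation}\label{eq:stable}
t'-t=\lim_{n\to\infty}\big(S_nf(x)-S_nf(y)\big).
\end{equation}
Since $f$ is Lipschitz, the distance in question is $O(\theta^{|n|})$ for each fixed leg of either kind. An \emph{su-path} is a finite chain of legs, and $F$ is \emph{accessible} if any two points are joined by one.\footnote{This is the definition of \cite[\S3.1]{GHR1}. The formula for unstable sets in \cite{GHR2} is misprinted; the text following it describes the sets used here.}

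A function $f\in\sF_\theta^+$ has the \emph{collapsed accessibility property} if there are $C,N$ as follows. Given $x\in X$, $t\in[0,1]$ and $n\geq 2N$, one can find $m\le N$ and $x^0,y^0,\dots,x^m,y^m\in X$ such that, with $x^{m+1}=x^0=x$ and for $0\le j\le m$,
\[
\sigma^nx^j=\sigma^ny^j,\qquad d_\theta(y^j,x^{j+1})\le C\theta^n,\qquad \sum_{j=0}^m\big(S_nf(x^j)-S_nf(y^j)\big)=t.
\]

\subsection{The observables}
For a Schwartz function $w$ on $\R$ and integers $p,q\ge0$, set
\[
\|w\|_{p,q}=\max_{0\le\ell\le q}\ \sup_{t\in\R}\ \max(1,|t|^p)\,|w^{(\ell)}(t)|.
\]
The space $\sL$ consists of the functions $r\colon\Sigma\times\R\to\CC$ which are Schwartz on each fiber and for which all the norms
\[
\|r\|_{\theta,p,q}=\sup_x\|r(x,\cdot)\|_{p,q}+\sup_{x\ne y}\frac{\|r(x,\cdot)-r(y,\cdot)\|_{p,q}}{d_\theta(x,y)}
\]
are finite. Replacing $\Sigma$ with $X$ gives the space $\sL^+\subset\sL$.

\subsection{Asymptotics of correlations}
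Let $\omega=\lim_{n\to\infty}\frac1{2n}\int (S_nf)^2\diff\mu$.

\begin{bigthm}\label{thm:A}
Suppose that $F$ is accessible. Then $\omega>0$, and there are an integer $B$, constants $C_1,C_2,\dots$ and sesquilinear forms $c_1,c_3,c_5,\dots$ on $\sL$ such that, for all $r,s\in\sL$ and all $k,n\ge1$,
\[
\bigg|\int (r\circ F^n)\,\overline s\diff\nu-\sum_{j=0}^{k-1}c_{2j+1}(r,s)\,n^{-j-1/2}\bigg|
\le C_k\,\|r\|_{\theta,Bk,Bk}\,\|s\|_{\theta,Bk,Bk}\;n^{-k-1/2}.
\]
The coefficients satisfy
\[
c_1(r,s)=\frac{\nu(r)\nu(\overline s)}{2\sqrt{\pi\omega}}
\qquad\text{and}\qquad
|c_j(r,s)|\le C_j\,\|r\|_{\theta,j+1,0}\,\|s\|_{\theta,j+1,0}.
\]
\end{bigthm}

For $k=1$ this says that $\sqrt n\int(r\circ F^n)\,\overline s\diff\nu$ differs from $c_1(r,s)$ by at most $C_1\|r\|_{\theta,B,B}\|s\|_{\theta,B,B}/n$. That is the first main theorem of \cite{GHR2} without its factor $(\log n)^{10}$, which is meant for $n\ge2$. Their second main theorem is contained in the next statement.

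\begin{bigthm}\label{thm:B}
Suppose that $f\in\sF_\theta^+$ has the collapsed accessibility property. Then the conclusions of Theorem \ref{thm:A} hold. In particular they hold for $F^+$ and $r,s\in\sL^+$.
\end{bigthm}

\noindent\textbf{Remark.}
After \cite{GHR2}, the nearest result is that of Fernando and P\`ene \cite[Theorem 5.3]{FP}, which gives expansions of all orders over two-sided subshifts for product observables, under strong non-integrability. Their abstract theorems take a bound like Proposition \ref{prop:decay} as a hypothesis.

Several of our ingredients come from earlier work. Deriving rapid decay from a Diophantine condition is Dolgopyat's idea, for periodic orbits in \cite{Dol1} and for su-paths in \cite{Dol2}. So is the scheme of contracting a frequency-dependent norm in logarithmic time, which \cite{GHR1} also follows. Lemma \ref{lem:cycle} is a weak form of \cite[Proposition 9.5]{GHR1}. Freezing the remote past, as in Lemma \ref{lem:freeze}, is classical, and twisted versions appear in \cite{Pen,FP}. The quotient by the leading eigenvalue is studied in \cite{FP} through its derivatives at zero. Lemma \ref{lem:laplace} is a form of Laplace's method.

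\medskip
From now on we assume the hypothesis of one of the two theorems. The notations $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$. The constant $C$ may depend on $(\Sigma,\theta,\mu,f)$, on parameters declared to be fixed, and on any subscripts.

\section{A technical result}\label{sec:tech}

\begin{lemma}\label{lem:laplace}
Fix a function $\lambda_z=1-\omega z^2+O(|z|^3)$, holomorphic near $0$, with $\omega>0$, and fix a sufficiently small $\kappa>0$. There are linear functionals $E_j$ on $C_c^\infty(-\kappa,\kappa)$, with $E_0(v)=\sqrt{\pi/\omega}\,v(0)$ and $E_j(v)\ll_j\|v\|_{C^{2j}}$, such that for all $k,n\ge1$
\[
\int\lambda_\xi^n\,v(\xi)\diff\xi=\sum_{j=0}^{k-1}E_j(v)\,n^{-j-1/2}+O_k\big(\|v\|_{C^{2k}}\,n^{-k-1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda_z=e^{-z^2\varphi(z)}$, where $\varphi(0)=\omega$ and, for $|z|<2\kappa$, the function $\varphi$ is holomorphic with $\operatorname{Re}\varphi\ge\omega/2$. The substitution $\xi=\eta/\sqrt n$ turns the integral into $n^{-1/2}G(n^{-1/2})$, where
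\[
G(\eps)=\int_\R e^{-\eta^2\varphi(\eps\eta)}\,v(\eps\eta)\diff\eta\qquad(\eps\in\R)
\]
and the integrand is zero for $|\eps\eta|\ge\kappa$. The $j$-th derivative of the integrand in $\eps$ is
\[
O_j\big(\|v\|_{C^j}(1+|\eta|)^{3j}e^{-\omega\eta^2/2}\big),
\]
uniformly in $\eps$. Hence $G$ is smooth and $\|G^{(j)}\|_\infty\ll_j\|v\|_{C^j}$. Replacing $\eta$ with $-\eta$ shows that $G$ is even. Taylor's formula at $0$ gives the claim with $E_j(v)=G^{(2j)}(0)/(2j)!$.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

The facts in this section are standard and do not involve accessibility. Put $\beta=\sqrt\theta$. By Sinai's lemma \cite[Proposition 1.2]{PP},
\begin{equation}\label{eq:sinai}
f=g+h-h\circ\sigma\qquad\text{with real } g\in\sF^+_\beta,\ h\in\sF_\beta.
\end{equation}
For Theorem \ref{thm:B} we take $g=f$ and $h=0$. As $S_nf-S_ng$ is bounded, $g$ has mean zero and defines the same $\omega$ as $f$.

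The measure $\mu$ is mixing and has a normalized real potential $u\in\sF_\beta^+$ \cite[Chapters 2 and 3]{PP}. This means that the operators
\[
\cL_zw(x)=\sum_{\sigma y=x}e^{u(y)+izg(y)}\,w(y)\qquad(z\in\CC,\ w\in\sF^+_\beta)
\]
satisfy $\cL_01=1$ and $\mu(\cL_0w)=\mu(w)$. Consequently, for $a,w\in\sF_\beta^+$,
\begin{equation}\label{eq:dual}
\int(a\circ\sigma^n)\,e^{izS_ng}\,w\diff\mu=\int a\,\cL_z^nw\diff\mu.
\end{equation}
The basic inequality \cite[Proposition 2.1]{PP} gives $|\cL_0w|_\beta\le\beta|w|_\beta+O(\|w\|_\infty)$. Applying it to $e^{i\xi g}w$ and iterating, we get $K\ge1$ such that for all real $\xi$ and $n\ge0$
\begin{equation}\label{eq:basic}
\|\cL^n_\xi w\|_\infty\le\|w\|_\infty,\qquad|\cL_\xi^nw|_\beta\le\beta^n|w|_\beta+K(1+|\xi|)\|w\|_\infty.
\end{equation}

Finally we use the spectral gap of $\cL_0$ and its perturbation theory \cite[Theorem 2.2 and Chapter 4]{PP}. There is $\rho\in[\beta,1)$, and on a complex disc around $0$ there are holomorphic families of numbers $\lambda_z$ and of projections $\cP_z$ on $\sF^+_\beta$, such that, uniformly on the disc,
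\begin{equation}\label{eq:gap}
\|\cL_z^n-\lambda_z^n\cP_z\|_\beta\ll\rho^n,\qquad\lambda_z=1-\omega z^2+O(|z|^3).
\end{equation}
Moreover, $\omega>0$ unless $g=\psi\circ\sigma-\psi$ for some real $\psi\in\sF_\beta^+$.

\section{Rapid decay}\label{sec:decay}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:decay}
Fix $\delta>0$. There is an integer $A\ge1$ such that, for all real $|\xi|\ge\delta$, all $k,n\ge1$ and all $w\in\sF_\beta^+$,
\[
\|\cL_\xi^nw\|_\infty\ll_k(1+|\xi|)^{Ak}\,n^{-k}\,\|w\|_\beta.
\]
\end{proposition}

It implies that $\omega>0$, because $g=\psi\circ\sigma-\psi$ would give $\cL_1e^{i\psi}=e^{i\psi}$. We begin by bringing the hypotheses of the two theorems to a common form.

\begin{lemma}\label{lem:cycle}
Fix $t\in[0,1]$. For all large $n$ there are $m\ll1$ and $x^0,y^0,\dots,x^m,y^m\in X$ such that, with $x^{m+1}=x^0$ and for $0\le j\le m$,
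\begin{equation}\label{eq:cycle}
\sigma^nx^j=\sigma^ny^j,\qquad d_\beta(y^j,x^{j+1})\ll\beta^n,\qquad\sum_{j=0}^m\big(S_ng(x^j)-S_ng(y^j)\big)=t+O(\beta^n).
\end{equation}
\end{lemma}

\begin{proof}
Under collapsed accessibility this holds by definition, since $d_\beta=\sqrt{d_\theta}$. Suppose instead that $F$ is accessible. The map $(x,t')\mapsto(x,t'+h(x))$ and its inverse are uniformly continuous, and it conjugates $F$ to the skew product $\widetilde F$ defined by $g$. So $\widetilde F$ is accessible.

Fix one su-path for $\widetilde F$ from a point $(x,0)$ to $(x,t)$. By inserting trivial legs, make it a succession of $m+1$ pairs, each a stable leg followed by an unstable one. Choose $N$ so that the two ends of each stable leg have the same symbols from position $N$ on. For $n\ge N$, apply $\widetilde F^{N-n}$ to the path, and call the new vertices
\[
(x^0,t_0),\ (y^0,t_0'),\ (x^1,t_1),\ \dots,\ (y^m,t_m'),\ (x^{m+1},t_{m+1}).
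\]
Since $\widetilde F$ commutes with vertical translations, $x^{m+1}=x^0$ and $t_{m+1}-t_0=t$. The points $x^j$ and $y^j$ agree from position $n$ on and $g$ depends only on the future, so \eqref{eq:stable} gives $t_j'-t_j=S_ng(x^j)-S_ng(y^j)$. The unstable legs have been contracted, so $d_\beta(y^j,x^{j+1})+|t_{j+1}-t_j'|\ll\beta^n$. Add up the changes of height and project the points to $X$.
\end{proof}

In \eqref{eq:cycle}, the pairs $(x^j,y^j)$ have a common image, while the pairs $(y^j,x^{j+1})$ are close together. The main observation is that we can have both properties in a single pair.

\begin{lemma}\label{lem:pair}
Fix $t\in[0,1]$. For all large $n$, every $x^*\in X$ and every $\xi\in\R$, there are $x,y\in\sigma^{-3n}x^*$ with $d_\beta(x,y)\ll\beta^n$ and
\[
|e^{i\xi t}-1|\ll\big|e^{i\xi S_{3n}g(x)}-e^{i\xi S_{3n}g(y)}\big|+|\xi|\beta^n.
\]
\end{lemma}

\begin{proof}
Modify each point of Lemma \ref{lem:cycle}: keep its first $2n$ symbols, then write a connecting word of length $n$, then $x^*$. Connecting words exist for large $n$ by aperiodicity. We use the same word for $x^j$ and $y^j$, which is possible because they agree at position $2n-1$. Each point moves by at most $\beta^{2n}$, so $S_ng$ changes by $O(\beta^n)$, and \eqref{eq:cycle} remains true. All the points now lie in $\sigma^{-3n}x^*$. Using first $\sigma^nx^j=\sigma^ny^j$ and then $x^{m+1}=x^0$, we find
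\[
t+O(\beta^n)=\sum_{j=0}^m\big(S_{3n}g(x^j)-S_{3n}g(y^j)\big)=\sum_{j=0}^m\big(S_{3n}g(x^{j+1})-S_{3n}g(y^j)\big).
\]
The function $\alpha\mapsto|e^{i\xi\alpha}-1|$ on $\R$ is subadditive and at most $|\xi\alpha|$. As $m\ll1$, one of the pairs $(x,y)=(x^{j+1},y^j)$ satisfies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Put $H=4K(1+|\xi|)\ge4$. We first check that
\begin{equation}\label{eq:dioph}
|e^{i\xi t}-1|\gg1/H\qquad\text{for }t=1\text{ or for }t=1/\sqrt2.
\end{equation}
For $\delta\le|\xi|\le\pi$ take $t=1$. Otherwise write $\xi=2\pi p+\alpha$ and $\xi/\sqrt2=2\pi q+\alpha'$, with integers $p\ne0$ and $q$, and with $|\alpha|,|\alpha'|\le\pi$. Then \eqref{eq:dioph} follows from
\[
|\alpha-\sqrt2\,\alpha'|=2\pi|p-\sqrt2\,q|=2\pi\,\frac{|p^2-2q^2|}{|p+\sqrt2\,q|}\gg\frac1H.
\]

Let $\ell=\lceil D\log H\rceil$. By taking the constant $D$ large, we make $\ell$ as large and $H^3\beta^\ell$ as small as we wish, uniformly in $\xi$. By Lemma \ref{lem:pair} and \eqref{eq:dioph}, every $x^*\in X$ then has preimages $x,y\in\sigma^{-3\ell}x^*$ with $d_\beta(x,y)\ll\beta^\ell$ whose phases $\zeta=e^{i\xi S_{3\ell}g(x)}$ and $\zeta'=e^{i\xi S_{3\ell}g(y)}$ satisfy $|\zeta-\zeta'|\ge c/H$. Here $c>0$ does not depend on $\xi$, $x^*$ or $D$. In particular $x\neq y$.

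Define $\|w\|_H=\max(\|w\|_\infty,|w|_\beta/H)$, and suppose $\|w\|_H\le1$. Since $|\zeta+\zeta'|^2=4-|\zeta-\zeta'|^2$,
\[
|\zeta w(x)+\zeta'w(y)|\le|\zeta+\zeta'|+|w(x)-w(y)|\le2-\frac{c^2}{4H^2}+O(H\beta^\ell)\le2-\frac{c^2}{8H^2}.
\]
Now $\cL_\xi^{3\ell}w(x^*)$ is a convex combination of numbers of modulus at most $1$, in which $\zeta w(x)$ and $\zeta'w(y)$ each have weight at least $e^{-3\ell\|u\|_\infty}$. As $x^*$ is arbitrary and $\ell\ll\log H$, there is an integer $A_0\ge1$, independent of $\xi$, with
\[
\|\cL_\xi^{3\ell}w\|_\infty\le1-e^{-3\ell\|u\|_\infty}\frac{c^2}{8H^2}\le1-H^{-A_0}.
\]
By \eqref{eq:basic} we also have $|\cL^{3\ell}_\xi w|_\beta/H\le\beta^{3\ell}+1/4\le1/2$. Hence $\|\cL_\xi^{3\ell}\|_H\le1-H^{-A_0}$. Since $\cL_\xi$ does not increase the supremum norm, it follows that for every $w\in\sF_\beta^+$
\[
\|\cL_\xi^nw\|_\infty\le(1-H^{-A_0})^{\lfloor n/(3\ell)\rfloor}\|w\|_H\le\exp\Big(1-\frac{n}{3\ell H^{A_0}}\Big)\|w\|_\beta\ll_k\Big(\frac{H^{A_0+1}}n\Big)^k\|w\|_\beta.\qedhere
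\]
\end{proof}

\section{Reduction from two-sided to one-sided functions}\label{sec:reduction}

For $a,b\in\sF_\beta$, define the twisted correlation
\[
I_{n,z}(a,b)=\int_\Sigma(a\circ\sigma^n)\,e^{izS_ng}\,b\diff\mu.
\]
The map $z\mapsto I_{n,z}$ is entire, with values in the Banach space of bounded bilinear forms on $\sF_\beta$. We write $\|\cdot\|$ for the norm of that space.

\begin{proposition}\label{prop:twosided}
Fix a sufficiently small $\kappa>0$. There are $\tau<1$, an integer $A\geq 1$, and a bounded holomorphic family of bilinear forms $Q_z$, $|z|<2\kappa$, with $Q_0(a,b)=\mu(a)\mu(b)$, such that for real $\xi$ and all $k,n\ge1$
\begin{align}
\|I_{n,\xi}-\lambda_\xi^nQ_\xi\|&\ll\tau^n&&\text{if }|\xi|\le\kappa,\label{eq:low}\\
\|I_{n,\xi}\|&\ll_k(1+|\xi|)^{Ak}\,n^{-k}&&\text{if }|\xi|\ge\kappa/2.\label{eq:high}
\end{align}
\end{proposition}

Both bounds come from one formula.

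\begin{lemma}\label{lem:freeze}
Let $\|a\|_\beta,\|b\|_\beta\le1$ and $m\ge0$. There are $a_m,w_m\in\sF_\beta^+$, with $\|a_m\|_\infty\le1$ and $\|w_m\|_\beta\ll1$, such that for all $n\ge m$ and $z\in\CC$
\[
I_{n,z}(a,b)=\int_Xa_m\,e^{izS_mg}\,\cL_z^{n-m}w_m\diff\mu+O\big(\beta^me^{n|\operatorname{Im}z|\,\|g\|_\infty}\big).
\]
\end{lemma}

\begin{proof}
Let $\iota\colon X\to\Sigma$ attach to $x$ an admissible past that depends only on $x_0$. This map is an isometry. Put $a_m=a\circ\sigma^m\circ\iota$ and $b_m=b\circ\sigma^m\circ\iota$. As functions on $\Sigma$, they are within $\beta^m$ of $a\circ\sigma^m$ and $b\circ\sigma^m$. Also $|b_m|_\beta\le\beta^{-m}$, so \eqref{eq:basic} shows that $w_m=\cL_0^mb_m$ has $\|w_m\|_\beta\le2+K$.

Compose the integrand of $I_{n,z}(a,b)$ with $\sigma^m$, which preserves $\mu$. Up to the stated error, the integral becomes
\[
\int(a_m\circ\sigma^n)\,e^{iz(S_ng)\circ\sigma^m}\,b_m\diff\mu=\int(a_m\circ\sigma^{n-m})\,e^{izS_ng}\,w_m\diff\mu,
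\]
by \eqref{eq:dual} for $\cL_0^m$. Now write $S_ng=S_{n-m}g+(S_mg)\circ\sigma^{n-m}$ and use \eqref{eq:dual} for $\cL_z^{n-m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twosided}]
Take $m=\lfloor n/2\rfloor$ in Lemma \ref{lem:freeze}. Proposition \ref{prop:decay}, with $\delta=\kappa/2$, then gives \eqref{eq:high}.

Choose $\gamma>1$ with $\tau:=\gamma^3\sqrt\rho<1$. Let $\kappa$ be so small that, for $|z|<2\kappa$, \eqref{eq:gap} holds and the numbers $e^{|z|\|g\|_\infty}$, $|\lambda_z|$ and $|\lambda_z|^{-1}$ are at most $\gamma$. Apply Lemma \ref{lem:freeze} and \eqref{eq:gap} at the times $n'=n$ and $n'=n+1$, with the same $m$:
\[
I_{n',z}(a,b)=\lambda_z^{n'-m}\int_Xa_m\,e^{izS_mg}\,\cP_zw_m\diff\mu+O(\gamma^n\rho^{n/2}).
\]
The integral is the same in both cases, so
\[
\|\lambda_z^{-n-1}I_{n+1,z}-\lambda_z^{-n}I_{n,z}\|\ll(\gamma^2\sqrt\rho\,)^n.
\]
Thus $\lambda_z^{-n}I_{n,z}$ converges uniformly on $|z|<2\kappa$ to a bounded holomorphic limit $Q_z$, with error $O((\gamma^2\sqrt\rho\,)^n)$. Multiplying by $\lambda_z^n$ gives \eqref{eq:low}. Finally, $Q_0(a,b)=\mu(a)\mu(b)$ because $\mu$ is mixing.
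\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{Fourier transforms of the observables}
For $r\in\sL$ and $\xi\in\R$, define functions on $\Sigma$ by
\[
\widehat r_\xi(x)=\int_\R r(x,t)\,e^{-i\xi t}\diff t,\qquad r_\xi=e^{-i\xi h}\,\widehat r_\xi.
\]
A Schwartz function $w$ satisfies $|\widehat w^{(j)}(\xi)|\le4\|w\|_{j+2,0}$ and $|\xi^q\widehat w(\xi)|\le4\|w\|_{2,q}$. Apply this to $r(x,\cdot)$ and to $r(x,\cdot)-r(y,\cdot)$. As $d_\theta\le d_\beta$, we get
\[
\|\partial_\xi^j\widehat r_\xi\|_\beta\le4\|r\|_{\theta,j+2,0},\qquad|\xi|^q\,\|\widehat r_\xi\|_\beta\le4\|r\|_{\theta,2,q}.
\]
These derivatives are taken pointwise in $x$. Each is bounded in $\sF_\beta$, so by Taylor's formula they are also derivatives in norm. The map $\xi\mapsto e^{-i\xi h}\in\sF_\beta$ is smooth too, with norm $O(1+|\xi|)$. Hence $\xi\mapsto r_\xi\in\sF_\beta$ is smooth, and
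\begin{align}
\|\partial_\xi^jr_\xi\|_\beta&\ll_j\|r\|_{\theta,j+2,0}&&\text{for }|\xi|\le1,\label{eq:smooth}\\
\|r_\xi\|_\beta&\ll_q(1+|\xi|)^{1-q}\,\|r\|_{\theta,2,q}&&\text{for }\xi\in\R.\label{eq:tail}
\end{align}

The Fourier transform of $t\mapsto r(F^n(x,t))$ is $e^{i\xi S_nf(x)}\,\widehat r_\xi(\sigma^nx)$, and $S_nf=S_ng+h-h\circ\sigma^n$ by \eqref{eq:sinai}. So the theorems of Plancherel and Fubini give, for $r,s\in\sL$,
\begin{equation}\label{eq:plancherel}
\int(r\circ F^n)\,\overline s\diff\nu=\frac1{2\pi}\int_\R I_{n,\xi}(r_\xi,\overline{s_\xi})\diff\xi.
\end{equation}

\subsection{The expansion}
We saw in Section \ref{sec:decay} that $\omega>0$. Fix $\kappa\le1$ small enough for Lemma \ref{lem:laplace} and Proposition \ref{prop:twosided}. Fix $\chi\in C_c^\infty(-\kappa,\kappa)$ equal to $1$ on $[-\kappa/2,\kappa/2]$, and split the right side of \eqref{eq:plancherel} using $1=\chi+(1-\chi)$.

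For the part with $1-\chi$, use \eqref{eq:high} with $k+1$ in place of $k$, and \eqref{eq:tail} with $q=Ak+2$. The total power of $1+|\xi|$ is $A(k+1)+2-2q\le-2$, so this part is
\[
O_k\big(\|r\|_{\theta,2,Ak+2}\,\|s\|_{\theta,2,Ak+2}\;n^{-k-1}\big).
\]

By \eqref{eq:low} and \eqref{eq:smooth}, the part with $\chi$ equals
\[
\int\lambda_\xi^n\,v(\xi)\diff\xi+O\big(\|r\|_{\theta,2,0}\,\|s\|_{\theta,2,0}\;\tau^n\big),
\qquad\text{where}\quad v(\xi)=\frac{\chi(\xi)}{2\pi}\,Q_\xi(r_\xi,\overline{s_\xi}).
\]
Cauchy's estimates bound each derivative of $Q_\xi$ on $[-\kappa,\kappa]$. Together with \eqref{eq:smooth}, this gives
\[
\|v\|_{C^j}\ll_j\|r\|_{\theta,j+2,0}\,\|s\|_{\theta,j+2,0}.
\]
Apply Lemma \ref{lem:laplace} and set $c_{2j+1}(r,s)=E_j(v)$. These forms are sesquilinear and obey the stated bounds. Since $v(0)=\nu(r)\nu(\overline s)/(2\pi)$, the first one is $c_1(r,s)=\nu(r)\nu(\overline s)/(2\sqrt{\pi\omega})$. The remainder in the lemma is
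\[
O_k\big(\|r\|_{\theta,2k+2,0}\,\|s\|_{\theta,2k+2,0}\;n^{-k-1/2}\big).
\]
With $B=A+4$, each of the three errors is $O_k(\|r\|_{\theta,Bk,Bk}\|s\|_{\theta,Bk,Bk}\,n^{-k-1/2})$. This proves the expansion for $F$ under either hypothesis. When $f\in\sF_\theta^+$ and $r,s\in\sL^+$, the correlations for $F^+$ are equal to those for $F$, so both theorems are proved. \qed

\begin{thebibliography}{GHR2}

\bibitem[CLM]{CLM} M. Ceki\'c, T. Lefeuvre and S. Mu\~noz-Thon, \emph{Decay of correlations on Abelian covers of isometric extensions of volume-preserving Anosov flows}, arXiv:2603.06379 (2026).

\bibitem[Do1]{Dol1} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 1097--1114.

\bibitem[Do2]{Dol2} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. \textbf{130} (2002), 157--205.

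\bibitem[DNP]{DNP} D. Dolgopyat, P. N\'andori and F. P\`ene, \emph{Asymptotic expansion of correlation functions for $\mathbb Z^d$ covers of hyperbolic flows}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{58} (2022); arXiv:1908.11504.

\bibitem[FP]{FP} K. Fernando and F. P\`ene, \emph{Expansions in the local and the central limit theorems for dynamical systems}, Comm. Math. Phys. \textbf{389} (2022); arXiv:2008.08726.

\bibitem[GHR1]{GHR1} P. Giulietti, A. Hammerlindl and D. Ravotti, \emph{Quantitative global-local mixing for accessible skew products}, Ann. Henri Poincar\'e \textbf{23} (2022); arXiv:2006.06539.

\bibitem[GHR2]{GHR2} P. Giulietti, A. Hammerlindl and D. Ravotti, \emph{Quantitative infinite mixing for non-compact skew products}, arXiv:2401.10776 (2024).

\bibitem[GH]{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{24} (1988), 73--98.

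\bibitem[Kr]{Kri} K. Krickeberg, \emph{Strong mixing properties of Markov chains with infinite invariant measure}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 2, 1967, 431--446.

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[Pe]{Pen} F. P\`ene, \emph{Mixing and decorrelation in infinite measure: the case of the periodic Sinai billiard}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019); arXiv:1706.04461.

\end{thebibliography}

\end{document}
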